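\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\bn}{\mathbf n}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\title[Higher commuting varieties of orthogonal and symplectic pairs]
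{Dimensions and a phase transition for higher commuting varieties of orthogonal and symplectic symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimensions of the varieties of commuting $r$-tuples, and of commuting nilpotent $r$-tuples, for the symmetric pairs
$(\mathfrak{so}_{2k+2l},\mathfrak{so}_{2k}\oplus\mathfrak{so}_{2l})$ and
$(\mathfrak{sp}_{2k+2l},\mathfrak{sp}_{2k}\oplus\mathfrak{sp}_{2l})$,
whenever $r,k,l$ exceed an absolute constant. The dimension is quadratic in $r$ up to an explicit threshold, asymptotic to $(2+\sqrt2)\,l/k$, and linear beyond it. We identify the maximal-dimensional components on both sides. The main step is a theorem on the rank strata of biquadratic forms. We also obtain the dimensions for commuting self-adjoint matrices of even size and for varieties of integral elements of weight two period domains.
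\end{abstract}

\maketitle

\section{Introduction}

The commuting $r$-tuples in a complex reductive Lie algebra $\g$ form a variety $C_r(\g)$. For a closed subset $X\subseteq\g$, put $C_r(X)=C_r(\g)\cap X^r$, and write $\N(X)$ for the set of nilpotent elements of $X$. All varieties are taken to be reduced.

When $r=2$, the components of $C_r(\g)$ and $C_r(\N(\g))$ are described by theorems of Richardson \cite{Ri} and Premet \cite{Pr}. For longer tuples even the dimension is hard to find. Levy, Ngo and \v{S}ivic \cite{LNS} showed that $\dim C_r(\N(\mathfrak{gl}_n))=(r+1)\lfloor n^2/4\rfloor$ for $n\ge4$ and $r\ge7$.

Now let $\g=\mathfrak k\oplus\p$ be a semisimple symmetric pair. The dimensions of $C_2(\p)$ and $C_2(\N(\p))$ were found by Panyushev \cite{Pan} and Bulois \cite{Bu}. Pattanayak \cite[Theorems~B and~C]{Pat} recently computed both dimensions for every $r\ge2$ when the pair is Hermitian. For an arbitrary pair he proved that
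\begin{equation}\label{eq:eventual}
 \dim C_r(\N(\p))=r\,a(\p)+m(\p)\qquad(r\gg0).
\end{equation}
Here $a(\p)$ is the maximal dimension of an abelian subspace of $\N(\p)$, and $m(\p)$ counts the parameters of the subspaces attaining it. Large abelian subspaces of $\p$ had been studied in \cite{CT93,CMPP}.

We treat two non-Hermitian families in which the approach to \eqref{eq:eventual} can be arbitrarily long. Let $V_1,V_2$ have dimensions $2k\le2l$ and carry nondegenerate forms that are both symmetric ($\epsilon=1$) or both alternating ($\epsilon=-1$). The corresponding pairs
\[
 (\mathfrak{so}_{2k+2l},\mathfrak{so}_{2k}\oplus\mathfrak{so}_{2l}),\qquad
 (\mathfrak{sp}_{2k+2l},\mathfrak{sp}_{2k}\oplus\mathfrak{sp}_{2l})
\]
have types $\mathrm{BDI}$ and $\mathrm{CII}$, and $\p\cong V_1\otimes V_2$. Letting $L_i$ range over the Lagrangian subspaces of $V_i$, we obtain closed subvarieties
\[
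 \mathcal S_r=\bigcup_{L_1,L_2}(L_1\otimes L_2)^r
 \ \subseteq\
 \mathcal P_r=\bigcup_{L_1}C_r(L_1\otimes V_2)
 \ \subseteq\ C_r(\N(\p)).
\]
Put $q(j)=j(j-\epsilon)/2$ and $s(j)=j(j+\epsilon)/2$, and set
\begin{equation}\label{eq:c}
 c_0=\binom r2q(k),\qquad
 c_1=\begin{cases}rkl-q(l)&\text{if }l\le rk,\\ +\infty&\text{if }l>rk.\end{cases}
\end{equation}

\begin{theoremA}
There is an absolute constant $C$ such that, for all $r\ge C$ and $l\ge k\ge C$,
\[
 \dim C_r(\p)=\dim C_r(\N(\p))=2rkl+q(k)-\min\{c_0,c_1\}.
\]
The maximal-dimensional irreducible components of both varieties are the components of $\mathcal P_r$ if $c_0<c_1$, and those of $\mathcal S_r$ if $c_0>c_1$. There are two and four of them, respectively, in type $\mathrm{BDI}$, and one in either case in type $\mathrm{CII}$.
\end{theoremA}

No relation between $r$ and $l/k$ is assumed. When $l/k$ is large, the dimension is first quadratic in $r$, and the largest components come from a non-abelian subspace of $\p$. Formula \eqref{eq:eventual} takes over at an explicit value of $r$, asymptotic to $(2+\sqrt2)\,l/k$ (Corollary~\ref{cor:threshold}).

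Locating this transition leads to a problem about catalecticant varieties; see \cite{IK} for that subject. Let $\F^\pm$ be the space of $\epsilon$-symmetric bilinear forms $G$ on $\C^r\otimes\C^k$ satisfying
\[
 G(e\otimes b,e'\otimes b')=\pm G(e'\otimes b,e\otimes b').
\]
For $\epsilon=1$, the space $\F^+$ consists of the middle catalecticants of biquadratic forms. The \emph{expected} codimension of a rank stratum of $\F^\pm$ is the codimension of the same stratum among all $\epsilon$-symmetric forms. The following is Theorem~\ref{thm:strata}.

\begin{theoremB}
Let $r$ and $k$ exceed an absolute constant. If $\rho\ge0.6\,rk$, the forms of rank $\rho$ in $\F^\pm$ make up an empty set or an irreducible variety of the expected codimension. If $\rho\le0.6\,rk$, they make up a variety of dimension at most $0.292\,rk\rho$.
\end{theoremB}

What matters is that $0.292<1-1/\sqrt2$. Strata of small rank can greatly exceed their expected dimension, but not by enough to affect Theorem~A. The proof plays two estimates against each other. The first bounds the number of parameters lost on restricting to a hyperplane of $\C^k$. The second is a duality between $\F^+$ and $\F^-$, akin to Delsarte's identities for rank distributions \cite{De}.

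Part of the argument also covers self-adjoint matrices (Theorem~\ref{thm:stable}).

\begin{theoremC}
For $(\mathfrak{sl}_{2k},\mathfrak{so}_{2k})$ with $\epsilon=1$, and for $(\mathfrak{sl}_{2k},\mathfrak{sp}_{2k})$ with $\epsilon=-1$,
\[
 \dim C_r(\p)=\dim C_r(\N(\p))=r\,s(k)+q(k)\qquad(r,k\ge C).
\]
The maximal-dimensional components are those of the variety of tuples whose images lie in a common Lagrangian subspace.
\end{theoremC}

The constant $C$ is effective but very large. We do not settle small values of $r$ or $k$, and our exact formulas concern spaces of even dimension.

Section~\ref{sec:prelim} sets up matrix models and three general tools. Theorem~B is proved in Section~\ref{sec:strata}. Section~\ref{sec:transition} handles the range in which $rk/l$ is bounded, and Section~\ref{sec:stable} the range in which it is large; the proof of Theorem~A is completed there. Section~\ref{sec:app} contains the applications.

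\section{Preliminaries on classical symmetric pairs}\label{sec:prelim}

We describe the four series by self-adjoint operators and record the tools used later. Implied constants are absolute, and $\dim\varnothing=-\infty$.

\subsection{Matrix models}

An \emph{$\epsilon$-space} is a complex vector space with a nondegenerate form satisfying $\ip uv=\epsilon\ip vu$. In dimension $j$ its isometry group has dimension $q(j)$. In dimension $2j>0$ its Lagrangian subspaces form a variety of dimension $q(j)$, with two components if $\epsilon=1$ and one if $\epsilon=-1$.

Let $V$ be either a single $\epsilon$-space $V_1$, with $\bar1=1$, or an orthogonal sum $V_1\oplus V_2$, with $\bar1=2$ and $\bar2=1$. We call these the \emph{ungraded} and \emph{graded} cases. Put
\[
 \fq=\{x\in\operatorname{End}V: x\text{ is self-adjoint and }xV_i\subseteq V_{\bar\imath}\text{ for all }i\}.
\]
In the ungraded case, the traceless part of $\fq$ is the space $\p$ of Theorem~C. In the graded case, let $\vartheta$ act by $1$ on $V_1$ and by $-1$ on $V_2$. Then $x\mapsto\vartheta x$ identifies $\fq$ with the space $\p$ of Theorem~A. Since $(\vartheta x)(\vartheta y)=-xy$, this identification respects commutation and nilpotence.

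\subsection{Three tools}

The first tool is the usual description of tangent spaces to determinantal varieties, used in this way by Flanders \cite{Fl}.

\begin{lemma}\label{lem:rank}
Let $\phi_z$ be a family of linear maps of constant rank, parametrised by a smooth variety. Every derivative of the family at $z$ maps $\ker\phi_z$ into $\operatorname{im}\phi_z$.
\end{lemma}

\begin{proof}
Extend a kernel vector to a local section $v_z$ of the kernel bundle, and differentiate $\phi_zv_z=0$.
\end{proof}

The second tool will be called \emph{concavity}. Suppose that the dimension of $U_0+\sum_{i\in J}U_i$ depends only on $|J|$. Then it is a concave function of $|J|$, because a subspace adds no more to a larger sum than to a smaller one. Dually, dimensions of such intersections are convex. We apply this when the $U_i$ are attached to independent general vectors, or to the coordinates of a general point of a permutation-stable irreducible variety.

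The third tool is the standard Gauss sum estimate for systems of quadrics; compare \cite{Bi}.

\begin{lemma}\label{lem:gauss}
Let a vector space $\Xi$ map linearly to the quadratic forms on a vector space $U$, with common zero set $Z$. Partition $\Xi$ into finitely many locally closed sets $\Xi_i$ on which the forms have rank at least $j_i$. Then
\[
 \dim Z\le D:=\dim U-\dim\Xi+\max_i\bigl(\dim\Xi_i-j_i/2\bigr).
\]
The number of $D$-dimensional components of $Z$ is at most the total number of maximal-dimensional components of those $\Xi_i$ that attain the maximum.
\end{lemma}

\begin{proof}
Spread out the data and reduce to a finite field of odd characteristic, preserving dimensions and geometric components. Over an extension with $Q$ elements and a nontrivial additive character $\chi$, the number of points of $Z$ is
\[
 Q^{-\dim\Xi}\sum_{\xi\in\Xi}\sum_{u\in U}\chi(\xi(u))
 \le\sum_i|\Xi_i|\,Q^{\dim U-\dim\Xi-j_i/2}.
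\]
Let $Q\to\infty$ through fields over which all components are defined, and apply the Lang--Weil estimate \cite{LW}.
\end{proof}

\section{Rank strata of biquadratic forms}\label{sec:strata}

Put $A=\C^r$, $B=\C^k$ and $H=A\otimes B$. For $\eta=\pm$, let $F_k^\eta(\rho)$ be the dimension of the locus of rank $\rho$ in $\F^\eta$. Clearly $F_k^\eta(\rho)\le rk\rho$.

\subsection{Expected dimensions and duality}

The space of $\epsilon$-symmetric forms on $H$ is $\F^+\oplus\F^-$, with $\dim\F^+=\binom{r+1}2s(k)$ and $\dim\F^-=c_0$. Each component of the locus of rank $\rho$ therefore has dimension at least
\[
 \Exp_k^\eta(\rho):=rk\rho-q(\rho)-\dim\F^{-\eta}=\dim\F^\eta-s(rk-\rho).
\]
Write $\gamma=\rho/(rk)$. As $r,k\to\infty$, uniformly for $0<\gamma\le1$,
\begin{equation}\label{eq:exp}
 \frac{\Exp_k^\eta(\rho)}{rk\rho}=1-\frac\gamma2-\frac{1+o(1)}{4\gamma}\le1-\frac1{\sqrt2}+o(1)<0.293 .
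\end{equation}

\begin{lemma}\label{lem:dual}
If $F_k^{-\eta}(\rho')\le\rho\rho'/2$ for all $\rho'$, then $F_k^\eta(\rho)\le\Exp_k^\eta(\rho)$. If the hypothesis holds strictly for every $\rho'>0$, the locus of rank $\rho$ in $\F^\eta$ is empty or irreducible.
\end{lemma}

\begin{proof}
We may assume that there is an $\epsilon$-space $V$ of dimension $\rho$. The maps $H\to V$ whose Gram form lies in $\F^\eta$ are cut out by quadrics indexed by the annihilator of $\F^\eta$. This annihilator is a copy of $\F^{-\eta}$, and an element of rank $\rho'$ gives a quadric of rank $\rho\rho'$. The surjective maps form a torsor under the isometry group of $V$ over the locus of rank $\rho$. Now apply Lemma~\ref{lem:gauss}.
\end{proof}

\subsection{Restriction to a hyperplane}

The next estimate is the heart of the paper. Define
\[
 (\tau(\gamma),\lambda(\gamma))=
 \begin{cases}
 \bigl(\frac14+\frac\gamma{16},\ \frac14\bigr)&\text{if }\gamma\le\frac12,\\[1mm]
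 \bigl(\frac\gamma2+\frac1{32},\ \frac{1-\gamma}2\bigr)&\text{if }\gamma\ge\frac12.
 \end{cases}
\]

\begin{proposition}\label{prop:restrict}
Let $M\ge2$ be an integer, let $r,k\ge4M^2$, and let $1\le\rho\le rk$. There is an integer $j$ with $0\le j\le\rho$ such that
\[
 F_k^\eta(\rho)\le F_{k-1}^\eta(\rho-j)+\bigl(\tau(\gamma)+O(1/M)\bigr)r\rho+\lambda(\gamma)\,rkj .
\]
\end{proposition}

\begin{proof}
Let $G$ be a general point of a maximal-dimensional component of the locus of rank $\rho$. This component is stable under $\GL(A)\times\GL(B)$. Let $b_1,\dots,b_k$ be the standard basis of $B$, and let $B_J$ be the span of the $b_i$ with $i\in J\subseteq[k]=\{1,\dots,k\}$. We call $A\otimes b_i$ the $i$th column. By Lemma~\ref{lem:rank}, each tangent vector $\dot G$ satisfies
\begin{equation}\label{eq:tangent}
 \dot G(H_1\cap H_2^\perp,\ H_2\cap H_1^\perp)=0
\end{equation}
whenever $H_1$ and $H_2$ are each of the form $A'\otimes B_J$, with $A'$ equal to $A$ or to a general subspace of $A$.

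Let $V=H/\ker G$, and let $N(A',J)$ be the image of $A'\otimes B_J$ in $V$. The spaces $E_i=N(A,[k]\setminus i)^\perp$ have a common dimension $\nu_0\le r$. They are linearly independent, because $E_i$ pairs injectively with column $i$ and trivially with the others. Thus $\nu_0\le\rho/k$. Put $E=\bigoplus E_i$ and $D_i=E_i\cap E^\perp$, and let $\delta$ be the common dimension of the $D_i$.

The restriction of $G$ to $H'=A\otimes B_{[k-1]}$ has rank $\rho-j$, where
\[
 j=\nu_0+\dim(E_k\cap E_k^\perp)\ge2\delta .
\]
Let $T$ be the space of tangent vectors vanishing on $H'\times H'$. It suffices to prove
\begin{equation}\label{eq:goal}
 \dim T\le\bigl(\tau(\gamma)+O(1/M)\bigr)r\rho+2\lambda(\gamma)\,rk\delta .
\end{equation}

\emph{Step 1: directions that leave $V$.}
For $\dot G\in T$ and $e\in A$, put $u(e)=\dot G(e\otimes b_k,\cdot)\in H'^*$. The natural map $\pi:V\to H'^*$ has kernel $E_k$, and its image is the annihilator of $H'\cap\ker G$. Let $A^0\subseteq A$ be the projection of $\ker G$ to the last column, so that $A/A^0\cong V/E_k^\perp$. Taking $H_1=H_2=H$ in \eqref{eq:tangent} gives $u(A^0)\subseteq\pi(V)$. It also shows that the vectors $\dot G$ with $u=0$ form a space of dimension at most $r\nu_0$.

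The image of $E$ in $V/E_k^\perp$ has codimension $\delta$. Write it as $A^1/A^0$. Suppose that $e$ is the last column of a lift to $H$ of an element of $E_i$. Take $H_1=H$ and $H_2=A\otimes B_{[k-1]\setminus i}$ in \eqref{eq:tangent}. Then $u(e)$ annihilates $H_2\cap\ker G$, which has codimension at most $r$ in $H'\cap\ker G$. At most $\nu_0$ such vectors $e$ span $A^1/A^0$. Hence $u(A^1)\subseteq\pi(V)$ on a subspace $T_0\subseteq T$ of codimension at most $r\nu_0$.

Now choose a general basis $e_1,\dots,e_r$ of $A$, and set
\[
 A_a=\langle e_1,\dots,e_a\rangle,\qquad N_a=N(A_a,[k-1]),\qquad
 T_a=\{\dot G\in T_0:u(A_a)=0\}.
\]
The symmetry defining $\F^\eta$ shows that, on $T_a$, every value of $u$ annihilates $A_a\otimes B_{[k-1]}$. If $a\ge\delta$, then $A_a+A^1=A$, so these values lie in $\pi(N_a^\perp)$. Therefore
\begin{equation}\label{eq:first}
 \dim T_{a}/T_{a+1}\le
 \begin{cases}(r-a)k&\text{if }a<\delta,\\ \rho-\dim N_a&\text{if }a\ge\delta.\end{cases}
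\end{equation}

\emph{Step 2: confining the remaining values.}
Put $a_*=\min\{r,\lfloor\rho/(k-M)\rfloor+M\}$ and $A_*=A_{a_*}$. Let $\nu_i$ be the dimension that one further column adds to $N(A_*,J)$ when $|J|=k-i$. Since $a_*\ge\nu_0$, concavity gives
\[
 \nu_0\le\nu_1\le\dots\le\nu_{M+1}\le\rho/(k-M).
\]
Choose $1\le i\le M$ with $\nu_{i+1}-\nu_i\le\rho/(M(k-M))$, and put
\[
 \nu=\nu_{i+1},\qquad I=\{i,\dots,k\},\qquad
 P=\bigcap_{t\in I\setminus k}N(A_*,I\setminus t).
\]
For $t\in I\setminus k$ and $a\le a_*$, the space $A_a\otimes b_t$ has an image of dimension $\min\{a,\nu_i\}$ in $N(A_*,I)/N(A_*,I\setminus t)$. Its image in the analogous quotients for the other $t$ is zero. Consequently,
\begin{equation}\label{eq:free}
 \dim(N_a+P)/P\ge(k-i)\min\{a,\nu_i\}\ge ak-O(\rho/M)\qquad(a\le\nu).
\end{equation}

Let $\dot G\in T_\nu$. As $u(A)\subseteq\pi(V)$, we have $\dot G(H'\cap\ker G,H)=0$. For $e\in A^0$, choose $h\in\ker G$ with last column $e$. The functional $\dot G(h,\cdot)$ is independent of this choice and vanishes on $\ker G$. It is thus represented by a vector $\tilde u(e)\in V$, and $\pi\tilde u(e)=u(e)$. In particular, $\tilde u(A_\nu\cap A^0)\subseteq E_k$. So $\tilde u(A_\nu\cap A^0)=0$ on a subspace $T^\flat\subseteq T_\nu$ of codimension at most $r\nu_0$. On $T^\flat$ we extend $\tilde u$ to $A=A^0+A_\nu$ by zero on $A_\nu$. This construction involves the basis of $A$ only through $A_\nu$.

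We claim that $\tilde u(A_*)\subseteq P$ on $T^\flat$. Let $e\in A_*$ and $t\in I\setminus k$. Column $k$ adds exactly $\nu$ dimensions to $N(A_*,I\setminus\{t,k\})$, and $A_\nu$ is general in $A_*$. Hence some $h\in\ker G\cap(A_*\otimes B_{I\setminus t})$ has its last column in $e+A_\nu$. Apply \eqref{eq:tangent} with $H_1=A_*\otimes B_{I\setminus t}$ and $H_2=H$. It gives $\tilde u(e)\in N(A_*,I\setminus t)$, as claimed.

\emph{Step 3: convexity.}
Put $\nu'=\nu+M$. If $\nu'>r$, then $\dim T^\flat\le M\rho+r\nu_0$, and we put $w=w_0=0$. Otherwise $\nu'\le a_*$. In that case let $W$ be the span of all $\tilde u(e_a)$ with $\dot G\in T^\flat$ and $\nu<a\le\nu'$. Put $W_0=W\cap W^\perp$, $w=\dim W$ and $w_0=\dim W_0$. Then $W\subseteq P\cap N_\nu^\perp$.

Let $E'$ and $D'$ be the sums of the $E_t$ and of the $D_t$ over $t<k$. Both $P$ and $D'$ lie in $E'^\perp$. Since $\nu\ge\nu_0$, the space $N_\nu$ surjects onto $V/E'^\perp$; in particular, $W\cap D'=0$. Thus $\dim(W+D'+N_\nu)\ge w+2(k-1)\delta$. By \eqref{eq:free}, the same dimension is at least $w+\nu k-O(\rho/M)$. As $W_0$ is orthogonal to this sum,
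\begin{equation}\label{eq:w}
 w+w_0\le\rho-k\max\{\nu,2\delta\}+O(\rho/M).
\end{equation}
The same argument, with $W=0$, gives \eqref{eq:w} when $\nu'>r$.

For $a\ge\nu'$, concavity shows that the vectors $\tilde u(e_{a+1})$ add at most $\rho/M$ dimensions to $W$. Hence
\[
 \dim(T^\flat\cap T_a)/(T^\flat\cap T_{a+1})\le\rho/M+\varphi(a),\qquad
 \varphi(a):=\dim(W\cap N_a^\perp).
\]
Both $\varphi$ and $\varphi_0(a):=\dim(W_0\cap N_a^\perp)$ are convex on $[\nu',r]$, and both are at most $\nu_0$ at $a=r$. Moreover, $W\subseteq N(A_*,[k])$, and $N_{a_*}$ has codimension $\nu_1$ in the latter space. Therefore $\varphi(a_*)\le\varphi_0(a_*)+\nu_1$. Up to an error $2\nu_1$, the function $\varphi$ thus lies below the sum of two functions. One decreases linearly from $w_0$ to $0$ on $[\nu',r]$. The other decreases linearly from $w-w_0$ to $0$ on $[\nu',a_*]$ and then vanishes. Summing gives
\begin{equation}\label{eq:tail}
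 \dim T^\flat\le\tfrac12(w-w_0)(a_*-\nu)+\tfrac12w_0(r-\nu)+O(r\rho/M).
\end{equation}

\emph{Step 4: optimisation.}
Put $\alpha=\nu/r$, $\beta=\delta/r$ and $y=\gamma-\max\{\alpha,2\beta\}$. By \eqref{eq:w}, after decreasing $\alpha$ and $\beta$ by $O(\gamma/M)$, we may assume $y\ge0$. Also $a_*\le(\gamma+O(1/M))r$. The bound \eqref{eq:tail} is linear in $(w,w_0)$, so under \eqref{eq:w} it is largest when $w_0=0$ or $w_0=w$. Combining it with \eqref{eq:first} and \eqref{eq:free}, we obtain $\dim T\le r^2k\,(\Theta+O(\gamma/M))$, where
\[
 \Theta=\beta(1-\gamma)+\alpha\gamma-\frac{\alpha^2}2
 +y\max\Bigl\{\frac{\gamma-\alpha}2,\frac{1-\alpha}4\Bigr\}.
\]
If $\gamma\ge\frac12$, use $y\le\gamma-\alpha$ and maximise over $\alpha$. This gives
\[
 \Theta-\beta(1-\gamma)\le\frac{\gamma^2}2+\frac{(1-\gamma)^2}{16}\le\gamma\tau(\gamma).
\]
If $\gamma\le\frac12$, the maximum in $\Theta$ is $(1-\alpha)/4$. The function $\Theta-\beta/2$ is then nondecreasing in $\beta$ for $\beta\le\alpha/2$ and nonincreasing afterwards. Hence
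\[
 \Theta-\frac\beta2\le\frac{\gamma+\alpha\gamma-\alpha^2}4\le\gamma\tau(\gamma).
\]
This proves \eqref{eq:goal}.
\end{proof}

For very small rank, the proposition can be iterated directly.

\begin{corollary}\label{cor:small}
For every $\theta\in(0,1)$ there is $C_\theta$ such that, for $r\ge C_\theta$ and all $k,\rho$,
\[
 F_k^\eta(\rho)\le(\tfrac14+\theta)\,rk\rho+C_\theta(r\rho+\rho^2).
\]
\end{corollary}

\begin{proof}
If $k\le C_\theta$ or $\gamma\ge\theta/2$, this follows from $F_k^\eta(\rho)\le rk\rho$. Otherwise use Proposition~\ref{prop:restrict} and induction on $k$, noting that $k\rho-(k-1)(\rho-j)=\rho+(k-1)j$.
\end{proof}

\subsection{The dimension of the strata}

For larger rank we combine restriction with duality.

\begin{theorem}\label{thm:strata}
There is an absolute constant $C_0$ with the following property for $r,k\ge C_0$. If $\rho\le0.6\,rk$, then $F_k^\eta(\rho)\le0.292\,rk\rho$. If $\rho\ge0.6\,rk$, the locus of rank $\rho$ in $\F^\eta$ is empty or irreducible of dimension $\Exp_k^\eta(\rho)$.
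\end{theorem}

\begin{proof}
Put $h_k(\rho)=\min\{0.292\,rk\rho,\ 0.33\,rk\rho-0.076\rho^2\}$. The two expressions agree at $\gamma=\frac12$. Let $\omega_k\in[0,1]$ be the least nonnegative number such that
\[
 F_k^\eta(\rho)\le\max\{\Exp_k^\eta(\rho),\ h_k(\rho)+\omega_k\,rk\rho\}
 \quad\text{for all }\eta,\rho .
\]
We claim that, for $r$ and $k$ above an absolute constant,
\begin{equation}\label{eq:decay}
 \omega_k>0\ \Longrightarrow\ \omega_k\le\omega_{k-1}-0.002/k .
\end{equation}

Suppose that $\omega=\omega_k>0$ and $\omega_{k-1}<\omega+0.002/k$. Choose $\eta$ and $\rho>0$ with
\[
 F_k^\eta(\rho)=h_k(\rho)+\omega\,rk\rho>\Exp_k^\eta(\rho).
\]
By \eqref{eq:exp}, $F_k^{-\eta}(\rho')\le(0.293+\omega)rk\rho'$ for all $\rho'$. Lemma~\ref{lem:dual} therefore forces $\gamma<0.586+2\omega$.

Apply Proposition~\ref{prop:restrict}, with $M$ so large that its error term is at most $0.002\,r\rho$, and put $\rho'=\rho-j$. The function of $\gamma$ in \eqref{eq:exp} is concave. At $0.586$ its value is below $0.281$ and its slope lies in $(0,0.23)$. Thus
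\[
 \Exp_{k-1}^\eta(\rho')\le(0.282+0.46\,\omega)\,r(k-1)\rho',\qquad
 h_{k-1}(\rho')\ge(0.285-0.16\,\omega)\,r(k-1)\rho'.
\]
It follows that $F_{k-1}^\eta(\rho')\le h_{k-1}(\rho')+\omega\,r(k-1)\rho'+0.002\,r\rho$, and hence
\begin{equation}\label{eq:contra}
 h_k(\rho)-h_{k-1}(\rho')+\omega\,r\rho\le(\tau(\gamma)+0.004)\,r\rho+\lambda(\gamma)\,rkj .
\end{equation}
If $\gamma\le\frac12$, the left side is at least $0.292\,(r\rho+r(k-1)j)$, whereas $\tau(\gamma)\le0.28125$ and $\lambda(\gamma)=\frac14$. If $\gamma\ge\frac12$, the left side is at least
\[
 (0.33+\omega)\,r\rho+\bigl(0.33(1-1/k)-0.152\gamma\bigr)rkj .
\]
In this case $\tau(\gamma)\le0.32425+\omega$, and the coefficient of $rkj$ is at least $(1-\gamma)/2$ once $k\ge100$. Both cases contradict \eqref{eq:contra}, proving \eqref{eq:decay}.

The harmonic series diverges, so $\omega_k=0$ for all $k$ above an absolute constant. Now \eqref{eq:exp} gives the first assertion. It also gives $F_k^\pm(\rho')\le0.293\,rk\rho'$ for all $\rho'$, so Lemma~\ref{lem:dual} gives the second.
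\end{proof}

\section{The transition}\label{sec:transition}

We work in the graded case, with $\dim V_1=2k$ and $\dim V_2=n$. We first compute the contribution of $\mathcal P_r$. We then show that all other tuples contribute less when $rk/n$ is bounded.

\subsection{Tuples with isotropic image in $V_1$}

Let $\mathcal Y_k(n)$ be the variety of maps $A\otimes\C^k\to V_2$ with Gram form in $\F^+$. For a Lagrangian $L_1\subseteq V_1$, the rule $e_i\otimes v\mapsto x_iv$, with $v\in V_1/L_1$, identifies $C_r(L_1\otimes V_2)$ with $\mathcal Y_k(n)$. By Lemma~\ref{lem:gauss},
\begin{equation}\label{eq:beta}
 \dim\mathcal Y_k(n)\le\beta_k(n):=rkn-c_0+\max_\rho\bigl(F_k^-(\rho)-\rho n/2\bigr).
\end{equation}
The number $\beta_k(n)$ makes sense for every integer $n\ge0$.

\begin{proposition}\label{prop:core}
Let $r,k\ge C_0$, with $C_0$ enlarged if necessary.
\begin{enumerate}[label=\textup{(\roman*)}]
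\item Either $\beta_k(n)=rkn-c_0$, or else $n\le0.586\,rk$ and $\beta_k(n)\le rkn/2+q(n/2)+\frac18$.
\item For $l\ge1$, $\dim\mathcal Y_k(2l)=2rkl-\min\{c_0,c_1\}$. If $c_0<c_1$, this variety is irreducible. If $c_0>c_1$, its maximal-dimensional components are those of the variety of maps with isotropic image.
\end{enumerate}
\end{proposition}

\begin{proof}
If $n>0.586\,rk$, the maximum in \eqref{eq:beta} is attained only at $\rho=0$. Suppose that $n\le0.586\,rk$. With $\kappa=rk-\rho$, put
\[
 \psi(\rho)=\Exp_k^-(\rho)-\frac{\rho n}2
 =c_0-\frac{rkn}2+q\Bigl(\frac n2\Bigr)-\frac12\Bigl(\kappa-\frac n2\Bigr)\Bigl(\kappa-\frac n2+\epsilon\Bigr).
\]
By Theorem~\ref{thm:strata}, a term with $\rho\ge0.6\,rk$ is at most $\psi(\rho)$. A term with $0<\rho\le0.6\,rk$ is at most $(0.292\,rk-n/2)\rho$. This is either negative or strictly less than $\psi(\lfloor0.7\,rk\rfloor)$, since the ratio in \eqref{eq:exp} exceeds $0.292$ near $\gamma=0.7$. This proves (i).

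For $n=2l\le0.586\,rk$, the maximum of $\psi$ on the integers is $c_0-c_1$, attained for $\kappa\in\{l,l-\epsilon\}$. This gives the upper bound in (ii). Conversely, $\mathcal Y_k(2l)$ is defined by $c_0$ equations, so every component has codimension at most $c_0$. If $l\le rk$, the maps with isotropic image form a variety of dimension $rkl+q(l)=2rkl-c_1$, with two components if $\epsilon=1$ and one if $\epsilon=-1$.

If $c_0<c_1$, only $\rho=0$ attains the maximum, and Lemma~\ref{lem:gauss} gives irreducibility. If $c_0>c_1$, at most two consecutive ranks attain it, and their strata are irreducible. For $\epsilon=-1$, only the even rank occurs. The component count in Lemma~\ref{lem:gauss} completes the proof.
\end{proof}

\subsection{The remaining tuples}

No nilpotence is assumed in the next statement.

\begin{proposition}\label{prop:rest}
Fix $z_0>0$, and let $n=2l\ge z_0\,rk$. If $r$ and $k$ exceed a constant depending only on $z_0$, the tuples in $C_r(\fq)$ for which $\sum_ix_iV_2$ is not Lagrangian form a set of dimension less than $2rkl+q(k)-\min\{c_0,c_1\}$.
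\end{proposition}

\begin{proof}
Write $N=\sum_ix_iV_2=L\oplus W$, where $L$ is the radical of $N$. Put $p=\dim L<k$ and $d=\dim W\le2(k-p)$. The tuple is determined by the map
\[
 Y:A\otimes(V_1/N^\perp)\to V_2,\qquad e_i\otimes v\mapsto x_iv .
\]
We have $V_1/N^\perp=B'\oplus W$, with $B'=W^\perp/N^\perp$ of dimension $p$. Let $Y'$ and $\bar Y$ be the corresponding parts of $Y$, let $\Sigma=\operatorname{im}\bar Y$, and put $\sigma=\dim\Sigma$. We fix $p,d,\sigma$ and set
\[
 \delta=\frac{k-p}k,\qquad z=\frac n{rk},\qquad u=\frac\sigma{rk}\le z .
\]
All $o$-terms refer to $r,k\to\infty$ and are uniform in $p,d,\sigma$. The subspaces $N$ depend on at most $q(k)+4k(k-p)=q(k)+o(\delta)(rk)^2$ parameters. We now fix $N$ and $W$.

\emph{The map $\bar Y$.}
Its adjoint is a surjection $A\otimes(V_2/\Sigma^\perp)\to W$. The Gram form of this surjection has rank $d$ and lies in $\F^+$, because the $x_i$ commute on $V_2$. For fixed $\Sigma$, such maps therefore depend on at most $F_\sigma^+(d)+q(d)$ parameters. The group $\GL(V_2/\Sigma^\perp)$ acts freely on them, so this number is at least $\sigma^2$. Corollary~\ref{cor:small} now shows that
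\begin{equation}\label{eq:u}
 u\le\delta/2+o(\delta).
\end{equation}
Including the choice of $\Sigma$, it also shows that $\bar Y$ depends on at most
\[
 \bigl(u(z-u)+u\delta/2+o(\delta)\bigr)(rk)^2
\]
parameters.

\emph{The map $Y'$.}
Fix $\bar Y$. For $b\in B'$ and $w\in W$, the expression $\ip{Y'(e\otimes b)}{\bar Y(e'\otimes w)}$ must be symmetric in $e,e'$. These conditions define a linear space $U$ of maps $Y'$.

Consider one column $y=Y'(\cdot\otimes b)$ that vanishes on a given subspace $A'\subseteq A$ of codimension $c$. Choose a general basis $f_1,\dots,f_c$ modulo $A'$. If $y$ also vanishes on $f_1,\dots,f_a$, then $y(f_{a+1})$ is orthogonal to $\bar Y((A'+\langle f_1,\dots,f_a\rangle)\otimes W)$. By concavity, that space has dimension at least $a\sigma/c$. Such columns thus form a space of dimension at most $cn-(c-1)\sigma/2$. Filtering by columns, we conclude that the elements of $U$ vanishing on a subspace of codimension $\kappa$ in $A\otimes B'$ form a space of dimension at most
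\begin{equation}\label{eq:kernel}
 \kappa n-(\kappa-p)\sigma/2 .
\end{equation}

The Gram form of $Y'$ must lie in $\F^+$. An equation of rank $\rho$ in $\F^-$ is the pullback of a nondegenerate quadratic form on $\Hom(J,V_2)$, for a subspace $J\subseteq A\otimes B'$ of dimension $\rho$. If $U$ has an image of dimension $v$ there, the equation has rank at least $2v-\rho n$ on $U$. Now $\dim U-v$ is bounded by \eqref{eq:kernel} with $\kappa=rp-\rho$. By Lemma~\ref{lem:gauss}, the map $Y'$ depends on at most
\[
 \beta_p(n-\sigma)+(r+1)p\sigma/2
\]
parameters.

\emph{Comparison.}
Let $D$ be the sum of these three bounds minus $q(k)$. Put $D_0=2rkl-c_0$ and $D_1=rkl+q(l)$. We must show that $D<D_0$, or else that $l\le rk$ and $D<D_1$.

Suppose first that $\beta_p(n-\sigma)=rp(n-\sigma)-\binom r2q(p)$. Then
\[
 \frac{D_0-D}{(rk)^2}\ge\bigl(z-\tfrac12\bigr)(\delta-u)+\bigl(\tfrac\delta2-u\bigr)^2-o\bigl(\delta(1+z)\bigr).
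\]
If $p<C_0$, we bound the parameters of $Y'$ by $rpn$ instead, and the same inequality holds. By \eqref{eq:u}, its right side is positive for $z\ge0.55$. For $z\le0.55$ we have $l\le rk$, and adding $D_1-D_0$ gives
\[
 \frac{D_1-D}{(rk)^2}\ge\bigl(\tfrac\delta2-u+z-\tfrac12\bigr)^2+\bigl(\tfrac12-z\bigr)(z-u)+\frac{z^2}8-o(1)
 \ge\frac{z_0^2}{40}-o(1)>0 .
\]

In the remaining case, the second alternative of Proposition~\ref{prop:core}(i) applies to $\beta_p(n-\sigma)$. Then $z\le0.586+u<2$, so $l\le rk$, and
\[
 \frac{D_1-D}{(rk)^2}\ge(z-u)\bigl(\tfrac\delta2-u\bigr)+\frac{u(2z-u)}8-o(\delta).
\]
The first summand is at least $-o(\delta)$ by \eqref{eq:u}, and the second is at least $zu/8$. If $u\le\min\{z/2,\delta/4\}$, the first is at least $z\delta/8$. In either case the sum is positive.
\end{proof}

\section{The stable range}\label{sec:stable}

It remains to treat long tuples. Here we allow both the graded and the ungraded case, with $\bn=(n_i)=(\dim V_i)$ arbitrary. For dimension vectors put
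\[
 |a|=\sum_ia_i,\qquad a*b=\sum_ia_ib_{\bar\imath},\qquad
 \mathcal E(a,b)=\tfrac12\,a*b+\tfrac18\,b*b .
\]
A subspace $N=\bigoplus_i(N\cap V_i)$ has \emph{type} $(p,d)$ if its radical $L$ and the quotient $N/L$ have dimension vectors $p$ and $d$. Put $\fq_N=\{x\in\fq:xV\subseteq N\}$. Its elements kill $N^\perp\supseteq L$. We write $Q(p)=\dim\fq_L$, which is $p_1p_2$ in the graded case and $s(p_1)$ in the ungraded case. Thus $Q(p)-\frac12p*p$ is linear in $p$.

\subsection{Almost abelian subspaces of centralisers}

The following estimate gains a fixed proportion whenever $N$ is not isotropic.

\begin{lemma}\label{lem:central}
Let $N$ have type $(p,d)$, and let $x_1,\dots,x_j\in\fq_N$ be commuting nilpotent operators with $N=L+\sum_tx_tV$. Suppose that a subspace $U\subseteq\fq_N$ commutes with all $x_t$ and that $\dim[U,U]\le\beta$. Then
\[
 \dim U\le Q(p)+\tfrac38\,p*d+(2+\sqrt{2\beta})\,|d| .
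\]
\end{lemma}

\begin{proof}
Let $\fm$ be the ideal generated by the $x_t$ in $\C[x_1,\dots,x_j]$, and put $W=N/L$. We have $L^\perp=\fm V+N^\perp$. By Nakayama's lemma, general vectors $g_{i,b}\in V_i$, with $1\le b\le p_i$, generate $V/N^\perp$. Order them by increasing $(b-1)/p_i$. For a generator $g=g_{i,b}$, put
\[
 U^g=\{\phi\in U:\phi h\in L\text{ for all generators }h<g\},
\]
and let $U_g\subseteq W_{\bar\imath}$ be the image of $U^g$ under $\phi\mapsto\phi g$. An element of $U$ sending every generator into $L$ lies in $\fq_L$. Hence $\dim U\le Q(p)+\sum_g\dim U_g$.

For $\phi\in U^g$, $h<g$ and $f\in\fm$, we have $\ip{\phi g}{fh}=\ip g{f\phi h}=0$. So $U_g$ is orthogonal to $\sum_{h<g}\fm h$. With $\alpha=(b-1)/p_i$, the image of this sum in $W_{\bar\imath}$ has dimension at least $\alpha d_{\bar\imath}$. In the ungraded case this is concavity. In the graded case the dimension is a function $w(b_1,b_2)$ of the numbers $b_t\ge\alpha p_t$ of generators used. It is concave in each variable, so it is at least
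\[
 \alpha^2w(p_1,p_2)+\alpha(1-\alpha)\bigl(w(p_1,0)+w(0,p_2)\bigr)\ge\alpha d_{\bar\imath}.
\]
Thus $\dim U_g\le(1-\alpha)d_{\bar\imath}$.

Call $g$ \emph{large} if $\dim U_g>d_{\bar\imath}/2$. For large $g<g'$ in the same $V_i$, there are $\phi\in U^g$ and $\psi\in U^{g'}$ with $\ip{\phi g}{\psi g'}\ne0$. For generators $h<h'$, the entry
\[
 \ip{[\psi,\phi]h}{h'}=\ip{\phi h}{\psi h'}-\ip{\psi h}{\phi h'}
\]
vanishes if $h<g$ or $h'<g'$, and is nonzero at $(h,h')=(g,g')$. These commutators are therefore linearly independent. Each $V_i$ thus contains at most $1+\sqrt{2\beta}$ large generators. The other generators in $V_i$ contribute at most
\[
 \sum_{b=1}^{p_i}\min\Bigl\{\frac12,1-\frac{b-1}{p_i}\Bigr\}d_{\bar\imath}\le\Bigl(\frac{3p_i}8+\frac12\Bigr)d_{\bar\imath}.\qedhere
\]
\end{proof}

\subsection{Nilpotent tuples}

Fix $m\le n$ with $n_1\le m$ and all $n_i\le n$. Put $\Omega=n+r+\sqrt{rmn}$. Extending $Q$ and $q$ as polynomials, set
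\[
 \Phi(V)=r\,Q(\bn/2)+\sum_iq(n_i/2).
\]

\begin{proposition}\label{prop:nil}
Put $t=\bn-2p$. The tuples in $C_r(\N(\fq))$ for which $N=\sum_jx_jV$ has type $(p,d)$ form a set of dimension at most
\[
 \Phi(V)-\frac r{16}\,\mathcal E(p,t)+O(\Omega|t|).
\]
\end{proposition}

\begin{proof}
The subspaces $N$ depend on at most $\sum_i(q(p_i)+t_in_i)$ parameters. Also $d\le t$ and $Q(\bn/2)-Q(p)=\mathcal E(p,t)+O(|t|)$. It therefore suffices to fix $N$ and prove
\begin{equation}\label{eq:Z}
 \dim Z\le r\,Q(p)+\tfrac{15}{16}\,r\,\mathcal E(p,d)+O(\Omega|d|)
\end{equation}
for each component $Z$ of the variety of such tuples. This component is $\GL_r$-stable. Let $x$ be a general point of it.

For $0\le j\le r$, let $\fc_j\subseteq\fq_N$ be the centraliser of $x_1,\dots,x_j$, and put $N_j=L+x_1V+\dots+x_jV$. For $j<r$, put
\[
 \beta_j=\dim\fc_j/\fc_{j+1}=\dim[x_{j+1},\fc_j],\qquad \delta_j=\dim N_{j+1}/N_j .
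\]
Then $\sum\delta_j=|d|$. Since $\fq_L\subseteq\fc_r$, we also have $\sum\beta_j\le\min\{mn,n|d|\}$.

Let $T_j\subseteq\fc_j$ consist of the $(j+1)$st entries of those tangent vectors to $Z$ whose first $j$ entries vanish. Then $\dim Z=\sum_{j<r}\dim T_j$. Apply Lemma~\ref{lem:rank} to the maps $\phi\mapsto([x_a,\phi])_{a\le j+1}$ and $(v_a)\mapsto\sum_{a\le j+1}x_av_a\bmod L$. It gives
\[
 [T_j,\fc_{j+1}]\subseteq[x_{j+1},\fc_j],\qquad T_j\cdot x_{j+1}^{-1}(N_j)\subseteq N_{j+1}.
\]
Consequently $U=T_j\cap\fc_{j+1}\cap\fq_{N_j}$ has codimension at most $\beta_j+2\delta_j\dim V$ in $T_j$, and $\dim[U,U]\le\beta_j$.

Let $N_j$ have type $(p+g,d')$, and let $e$ be the dimension vector of $N/N_j$. Concavity gives $e\le(1-j/r)d$. Moreover, $g\le e$ and $d'=d-e-g$. We may thus write $g_i=\gamma_id_i/2$, where
\[
 0\le\gamma_i\le\gamma(j):=\min\{1,2(1-j/r)\},\qquad d_i'\le(1-\gamma_i)d_i .
\]
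Up to an error $O(|d|)$, the quantity $Q(p+g)-Q(p)+\frac38(p+g)*d'$ is at most
\[
 \sum_i\frac{3+\gamma_i}8\,p_{\bar\imath}\,d_i
 +\sum_i\frac{3\gamma_i+3\gamma_{\bar\imath}-2\gamma_i\gamma_{\bar\imath}}{32}\,d_id_{\bar\imath}
 \le\frac{3+\gamma(j)}4\,\mathcal E(p,d).
\]
Lemma~\ref{lem:central}, applied to $N_j$, now yields
\[
 \dim T_j\le Q(p)+\frac{3+\gamma(j)}4\,\mathcal E(p,d)
 +O\bigl((1+\sqrt{\beta_j})|d|+\beta_j+n\delta_j\bigr).
\]
Finally, $\sum\gamma(j)\le3r/4+1$, $\sum\sqrt{\beta_j}\le\sqrt{rmn}$ and $\mathcal E(p,d)=O(n|d|)$. Summing proves \eqref{eq:Z}.
\end{proof}

\subsection{The full commuting variety}

We pass to arbitrary tuples by decomposing $V$ into generalised eigenspaces.

\begin{theorem}\label{thm:stable}
There is an absolute constant $C_1$ with the following property. Suppose that all $n_i$ are even, that $m=n_1=\min n_i\ge C_1$, and that $r\ge C_1n/m$, where $n=\max n_i$. Then $\dim C_r(\p)=\dim C_r(\N(\p))=\Phi(V)$. The maximal-dimensional components of both varieties are those of $\bigcup_L\fq_L^{\,r}$, where $L=\bigoplus L_i$ ranges over sums of Lagrangians $L_i\subseteq V_i$.
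\end{theorem}

\begin{proof}
A general tuple in $\fq_L^{\,r}$ spans $L$, so every component of this union has dimension $\Phi(V)$. Our hypotheses give $\Omega\le3rm/\sqrt{C_1}$, while $\mathcal E(p,t)\ge\frac18\,\bn*t$. By Proposition~\ref{prop:nil}, the nilpotent tuples with $t\ne0$ have smaller dimension. This settles the nilpotent case.

The same proposition gives, for the spaces $V'$ occurring below,
\begin{equation}\label{eq:levi}
 \dim C_r(\N(\fq'))\le\frac r8\,\bn'*\bn'+O(\Omega\dim V').
\end{equation}
It gives the sharper bound $\Phi(V')$ if all $n_i'\ge m/2$.

Now consider a tuple that is not nilpotent. Its joint generalised eigenspaces $V^\alpha$, for $\alpha\in\C^r$, are mutually orthogonal. In the ungraded case, let $V^\circ$ be one of largest dimension; its eigenvalue is determined by the others through the trace condition. In the graded case, let $V^\circ=V^0$. Here $\vartheta V^\alpha=V^{-\alpha}$, and we retain one space from each such pair with $\alpha\ne0$. Each retained space is ungraded and is the graph of an isometry between subspaces of $V_1$ and $V_2$.

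Let $P\ge1$ be the sum of the dimensions of the retained spaces other than $V^\circ$. Then $n_i^\circ=n_i-P$. The decomposition and the eigenvalues depend on $O(\Omega P)$ parameters. What remains is a nilpotent tuple on each retained space. By \eqref{eq:levi}, tuples of this kind form a set of dimension at most
\[
 \dim C_r(\N(\fq^\circ))+rP^2/8+O(\Omega P).
\]
If $P\le m/2$, the first term is at most $\Phi(V^\circ)$. Since $\bn*\bn-\bn^\circ*\bn^\circ-P^2\ge Pm$, the total is at most $\Phi(V)-rPm/8+O(\Omega P)$, which is less than $\Phi(V)$.

If $P>m/2$, apply \eqref{eq:levi} to every retained space. The sum of their numbers $\bn'*\bn'$ is at most $\bn*\bn-mn/2$. In the ungraded case this holds because each space has dimension at most $n/2$. In the graded case it holds because $P(2m+2n-3P)\ge Pn$. The total is then at most $\Phi(V)-rmn/16+O(\Omega n)$, again less than $\Phi(V)$.
\end{proof}

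\begin{proof}[Proof of Theorems A and C]
Theorem~C is the ungraded case of Theorem~\ref{thm:stable}. If $r\ge C_1l/k$, with $C_1$ large, then $c_1<c_0$ and Theorem~A is the graded case.

Otherwise apply Proposition~\ref{prop:rest} with $z_0=2/C_1$. It leaves the tuples for which $\sum x_iV_2$ is Lagrangian. These form a bundle over the variety of Lagrangians in $V_1$, whose fibre is open in $\mathcal Y_k(2l)$. This open set meets every family of maps into a Lagrangian of $V_2$. By Proposition~\ref{prop:core}(ii), it therefore has dimension $2rkl-\min\{c_0,c_1\}$, and it meets every maximal-dimensional component when $c_0\ne c_1$. The dimension formula and the description of the components follow.
\end{proof}

\section{Applications}\label{sec:app}

We determine exactly when the eventual formula \eqref{eq:eventual} begins to hold, and then interpret Proposition~\ref{prop:core} in Hodge theory.

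\subsection{The stabilisation threshold}

Let $r_0(\p)$ be the least integer such that \eqref{eq:eventual} holds for all $r\ge r_0(\p)$.

\begin{corollary}\label{cor:threshold}
For the pairs of Theorem~A, with $k$ and $l/k$ above an absolute constant, $r_0(\p)$ is the ceiling of the larger root $r$ of
\[
 \binom r2q(k)=rkl-q(l).
\]
In particular, $r_0(\p)\sim(2+\sqrt2)\,l/k$ as $k$ and $l/k$ tend to infinity.
\end{corollary}

\begin{proof}
For $r\ge l/k$, the difference $c_0-c_1$ is a convex quadratic function of $r$. It is negative at $r=\lceil l/k\rceil$, where it is asymptotic to $-l^2/4$. In this range, Theorem~A shows that \eqref{eq:eventual} holds exactly when $c_0\ge c_1$. With $t=rk/l$, the limiting equation is $t^2-4t+2=0$.
\end{proof}

\subsection{Integral elements of period domains}

Consider a period domain of weight two with $h^{2,0}=k$ and $h^{1,1}=2l$. Its horizontal tangent space is $\Hom(\C^k,\C^{2l})$. The \emph{integral elements} are the subspaces on which $X^{\mathsf T}X'=X'^{\mathsf T}X$; see \cite[\S3]{CT04}. Carlson \cite{Ca} determined how large they can be. We obtain their number of parameters.

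\begin{corollary}
Take $\epsilon=1$ in \eqref{eq:c}. If $k\ge C_0$ and $C_0\le r\le kl$, the variety of $r$-dimensional integral elements at a point has dimension
\[
 2rkl-r^2-\min\{c_0,c_1\}.
\]
It is irreducible if $c_0<c_1$. If $c_0>c_1$, it has exactly two maximal-dimensional components, consisting of subspaces of $\Hom(\C^k,L)$ with $L$ Lagrangian.
\end{corollary}

\begin{proof}
The linearly independent tuples in $\mathcal Y_k(2l)$ form a $\GL_r$-torsor over this variety. Since $r\le kl$, every space $\Hom(\C^k,L)$ contains such a tuple. Apply Proposition~\ref{prop:core}(ii).
\end{proof}

The components of the variety of orthogonal frames, in which $\F^+$ is replaced by the space of diagonal forms, were determined by Casabella and Sammartano \cite{CS}.

\end{document}
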